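\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\imi}{\mathsf{i}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\UU}{\mathsf{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{On beta pentagon relations as kernel identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashaev proved that any two solutions of Faddeev's operator pentagon relation combine into a solution of the integral beta pentagon relation. We give a short proof of this theorem: the integral relation is the tensor product of one operator relation with the complex conjugate of the other, written in terms of kernels. We also reduce his theorem on automorphic solutions to one pointwise identity.
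\end{abstract}
\maketitle

\section{Introduction}
Pentagon relations express the invariance of a state sum or a state integral under the 2--3 move on triangulations. Two kinds of them occur in quantum Teichm\"uller theory. One is the operator relation satisfied by Faddeev's quantum dilogarithm \cite{F,FKV}. The other is a five term integral identity, which underlies the models of \cite{KLV,AK1} with states on the edges. Kashaev \cite{K} formulated the second kind over an arbitrary locally compact abelian group, in the following way.

Let $A$ be such a group, written additively and equipped with a Haar measure. For a family $\phi=(\phi_0,\dots,\phi_4)$ of measurable functions $A^2\to\C$, put
\begin{equation}\label{eq:J}
J_\phi(x,y,u,v,z)=\phi_4(u+y,v-z)\,\phi_2(x+y+u+v-z,z)\,\phi_0(x+v,y-z).
\end{equation}
The family is of the \emph{beta pentagon type} over $A$ if
\begin{equation}\label{eq:beta}
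\phi_1(x,y)\phi_3(u,v)=\int_AJ_\phi(x,y,u,v,z)\,dz.
\end{equation}
We write $\mathcal L_\phi(x,y,u,v)$ and $\mathcal R_\phi(x,y,u,v)$ for the left and right hand sides of \eqref{eq:beta}.

There are two theorems in \cite{K}. We prove both and keep their numbering. Theorem~\ref{thm1} turns an automorphic solution of \eqref{eq:beta} into a solution of the same relation with integration over a quotient of $A$. Theorem~\ref{thm2}, our main concern, links the two kinds of pentagon relations: it builds a solution of \eqref{eq:beta} over $\R$ from two solutions of the operator relation. The two sections below can be read independently.

The proof of Theorem~\ref{thm2} in \cite{K} first converts the operator relation into an integral identity for Fourier transforms, with a Gaussian factor. It then rewrites the proposed solution in terms of Fourier transforms, and reduces a fourfold oscillatory integral by successive changes of variables. The same Fourier form of the operator relation is used in the extensions to other groups by Andersen and Kashaev \cite[Section~7]{AK2} and by Garoufalidis and Kashaev \cite[Appendix~B]{GK1}.

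We omit all three steps and multiply the two operator relations as they stand. In suitable coordinates on the plane, each of the five factors becomes a convolution along a family of parallel lines, and its kernel is precisely the proposed solution (Lemma~\ref{lem:conv}). A displacement in the plane can be composed from two given directions in one way, and from three directions in a one-parameter family of ways. These are the two sides of \eqref{eq:beta}, and there are no phases to track. We also treat convergence, which is left implicit in \cite{K}.

The coordinates in question come from the classical Fourier--Wigner transform \cite[Chapter~1]{Fo}, and the operators in \eqref{eq:bopp} below are the familiar Bopp shifts \cite{B}. The closest precursor of the argument that we know is the observation in \cite[Section~2.1]{GK2}, following \cite{KLV}, that a ratio of two of Faddeev's functions is a quantum dilogarithm over $\R^2$. A related doubling at the level of partition functions is studied in \cite{W}. For Theorem~\ref{thm1} we use the same ingredients as \cite{K,AK1}, namely automorphicity and the unfolding of an integral over a quotient. The simplification there is that all the algebra is done in one step, before integrating.

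\section{Solutions of the automorphic type}
Let $B\subset A$ be a closed subgroup. We normalize the Haar measures so that Weil's formula
\begin{equation}\label{eq:weil}
\int_AF(z)\,dz=\int_{A/B}\int_BF(z+a)\,da\,dz
\end{equation}
holds. Let $h\colon A\to\widehat B$, $x\mapsto h_x$, be a homomorphism for which $\varepsilon(b)=h_b(b)$ is a character of $B$. Expanding $\varepsilon(b+c)$ gives
\begin{equation}\label{eq:skew}
h_b(c)h_c(b)=1,\quad\forall b,c\in B,
\end{equation}
and in particular $\varepsilon^2=1$. Fix $\gamma_0,\gamma_2,\gamma_4\in\widehat B$, and put $\gamma_1=\gamma_0\gamma_2$ and $\gamma_3=\gamma_2\gamma_4$. A solution $\phi$ of \eqref{eq:beta} is \emph{automorphic} if
\begin{equation}\label{eq:aut}
\phi_j(x+b,y)=(\gamma_jh_y)(b)\,\phi_j(x,y),\quad\forall b\in B.
\end{equation}

\begin{theorem}[Kashaev]\label{thm1}
Let $\phi$ be an automorphic solution of \eqref{eq:beta}. For $\alpha,\beta\in\widehat B$, put
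\[
(\mu_0,\dots,\mu_4)=(\alpha\gamma_3,\ \alpha,\ \alpha\beta\gamma_0\gamma_2\gamma_4,\ \beta,\ \beta\gamma_1)
\]
and
\[
\psi_j(x,y)=\int_B\phi_j(x,y+b)\,(\mu_jh_{x+b})(b)\,db.
\]
Then, for all $b\in B$,
\begin{equation}\label{eq:quasi}
\begin{aligned}
\psi_j(x+b,y)&=(\gamma_jh_y)(b)\,\psi_j(x,y),\\
\psi_j(x,y+b)&=(\varepsilon\bar\mu_jh_{-x})(b)\,\psi_j(x,y),
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:quot}
\psi_1(x,y)\psi_3(u,v)=\int_{A/B}J_\psi(x,y,u,v,z)\,dz.
\end{equation}
\end{theorem}

The identities are asserted wherever their two sides, written out as multiple integrals of $\phi$, converge absolutely. This is the condition for Fubini's theorem that is used tacitly in \cite{K}.

For the proof, write
\[
\psi_j=\int_B\phi_j^b\,db,\qquad \phi_j^b(x,y)=(\varepsilon\mu_jh_x)(b)\,\phi_j(x,y+b).
\]
Given $x,y,u,v,z$, let $x_j$ be the first argument of $\phi_j$ in \eqref{eq:J}--\eqref{eq:beta}, and let $\chi_j=\varepsilon\mu_jh_{x_j}$. The characters $\chi_1$ and $\chi_3$ do not depend on $z$, and the definition of $\mu_j$ gives
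\begin{equation}\label{eq:chi}
\chi_0/\chi_1=\gamma_3h_v,\qquad\chi_4/\chi_3=\gamma_1h_y,\qquad\chi_0\chi_4/\chi_2=\varepsilon\gamma_2h_z.
\end{equation}

\begin{lemma}\label{lem:shift}
For all $a,b,c\in B$,
\begin{multline}\label{eq:shift}
\phi_4^{c-a}(x_4,v-z)\,\phi_2^{a}(x_2,z)\,\phi_0^{b-a}(x_0,y-z)\\
=\chi_1(b)\chi_3(c)\,J_\phi(x,y+b,u,v+c,z+a).
\end{multline}
\end{lemma}
\begin{proof}
The second arguments of $\phi_4,\phi_2,\phi_0$ agree on the two sides. On the right, the first arguments are shifted by $b$, $b+c-a$ and $c$. By \eqref{eq:aut} and \eqref{eq:skew}, these shifts contribute the factor
\[
(\gamma_4h_{v-z+c-a})(b)\,(\gamma_2h_{z+a})(b+c-a)\,(\gamma_0h_{y-z+b-a})(c)
=\frac{(\gamma_3h_v)(b)\,(\gamma_1h_y)(c)}{(\varepsilon\gamma_2h_z)(a)}.
\]
By \eqref{eq:chi}, its product with $\chi_1(b)\chi_3(c)$ is $\chi_4(c-a)\chi_2(a)\chi_0(b-a)$, which is the factor on the left.
\end{proof}

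\begin{proof}[Proof of Theorem~\ref{thm1}]
By \eqref{eq:skew}, every $\phi_j^c$ satisfies \eqref{eq:aut}. By definition, we also have $\phi_j^c(x,y+b)=(\varepsilon\bar\mu_jh_{-x})(b)\,\phi_j^{b+c}(x,y)$. Integration over $c$ gives \eqref{eq:quasi}.

The integral of \eqref{eq:shift} over $(a,b,c)\in B^3$ is $J_\psi(x,y,u,v,z)$, and the right hand side shows that it is $B$-periodic in $z$. Integrating over $z\in A/B$ and using \eqref{eq:weil} and \eqref{eq:beta}, we get
\[
\int_{A/B}J_\psi\,dz=\int_{B^2}\chi_1(b)\chi_3(c)\,\phi_1(x,y+b)\phi_3(u,v+c)\,db\,dc=\psi_1(x,y)\psi_3(u,v).\qedhere
\]
\end{proof}

\section{Pairs of functions of the Faddeev type}
Let $\pp=(2\pi\imi)^{-1}d/ds$ and $\qq=s$ be the momentum and position operators in $L^2(\R)$. By the Stone--von Neumann theorem, nothing is lost by working with this Heisenberg pair. For a family $f=(f_0,\dots,f_4)$ of measurable functions $\R\to\C$, put
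\[
\LL(f)=f_1(\pp)f_3(\qq),\qquad\RR(f)=f_4(\qq)f_2(\pp+\qq)f_0(\pp).
\]
The family is of the \emph{Faddeev type} if
\begin{equation}\label{eq:fad}
\LL(f)=\RR(f).
\end{equation}

The computation in \cite{K} is written for square integrable functions, whereas the most interesting examples there are only bounded. To cover both, let $f^{(n)}_j(s)$ equal $f_j(s)$ when $|s|\le n$ and $|f_j(s)|\le n$, and zero otherwise. We need only the following weak form of \eqref{eq:fad}: for all Schwartz functions $\xi$ and $\eta$,
\begin{equation}\label{eq:weak}
\lim_{n\to\infty}\langle\eta\vert\LL(f^{(n)})\xi\rangle=\lim_{n\to\infty}\langle\eta\vert\RR(f^{(n)})\xi\rangle\in\C.
\end{equation}

\begin{remark}\label{rem:weak}
In both classes, \eqref{eq:weak} just says that \eqref{eq:fad} holds on Schwartz functions. For bounded $f$, each factor converges strongly and boundedly. For $F\in L^2(\R)$, the multiplication $F(\qq)$ maps $L^\infty\to L^2\to L^1$, while the convolution $F(\pp)$ and its conjugate $F(\pp+\qq)=e^{-\pi\imi\qq^2}F(\pp)e^{\pi\imi\qq^2}$ map $L^1\to L^2\to L^\infty$. Each arrow has norm at most $\|F\|_2$. So for square integrable $f$ the operators $\LL(f)\colon L^2\to L^2$ and $\RR(f)\colon L^1\to L^2$ are defined and depend continuously on $f$. Outside these two classes, we take \eqref{eq:weak} as the meaning of \eqref{eq:fad}.
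\end{remark}

\begin{theorem}[Kashaev]\label{thm2}
If $f$ and $g$ are of the Faddeev type, then
\begin{equation}\label{eq:phi}
\varphi_j(x,y)=\int_\R e^{2\pi\imi yt}f_j\Bigl(t+\frac x2\Bigr)\bar g_j\Bigl(t-\frac x2\Bigr)dt
\end{equation}
is of the beta pentagon type over $\R$. More precisely, $\mathcal L_\varphi=\mathcal R_\varphi$ holds
\begin{itemize}
\item[(i)] everywhere, with absolutely convergent integrals, if $f$ and $g$ are bounded and square integrable;
\item[(ii)] in all cases as an identity of tempered distributions: if $\varphi^{(n)}$ is built from $f^{(n)}$ and $g^{(n)}$, then $\mathcal L_{\varphi^{(n)}}$ and $\mathcal R_{\varphi^{(n)}}$ converge in $\mathcal S'(\R^4)$ to the same limit;
\item[(iii)] almost everywhere, with absolutely convergent integrals, if $f$ and $g$ are square integrable.
\end{itemize}
\end{theorem}

To multiply the relations for $f$ and $g$, we use the unitary operator
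\[
(\UU K)(x,w)=\int_\R e^{-2\pi\imi xt}K\Bigl(t+\frac w2,t-\frac w2\Bigr)dt
\]
in $L^2(\R^2)=L^2(\R)\otimes L^2(\R)$. It is a linear substitution followed by a partial Fourier transform. For operators $\mathsf X$ and $\mathsf Y$ in $L^2(\R)$, put
\[
\mathsf X\boxtimes\mathsf Y=\UU(\mathsf X\otimes\overline{\mathsf Y})\UU^{-1},\qquad\text{where}\quad\overline{\mathsf Y}\,\bar\xi=\overline{\mathsf Y\xi}.
\]
This operation is multiplicative: $(\mathsf X\boxtimes\mathsf Y)(\mathsf X'\boxtimes\mathsf Y')=\mathsf X\mathsf X'\boxtimes\mathsf Y\mathsf Y'$.

\begin{lemma}\label{lem:conv}
Let $f_j,g_j\in L^2\cap L^\infty$ be arbitrary, and define $\varphi_j$ by \eqref{eq:phi}. Let $\rr=a\pp+b\qq$ with real $(a,b)\ne(0,0)$. Then, for $K\in L^2(\R^2)$ and almost all $(x,w)$,
\begin{equation}\label{eq:conv}
\bigl(f_j(\rr)\boxtimes g_j(\rr)\bigr)K(x,w)=\int_\R\varphi_j(ax+bw,z)\,K(x+bz,w-az)\,dz.
\end{equation}
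\end{lemma}
\begin{proof}
Let $\pp_x$ and $\pp_w$ be the momentum operators in $x$ and $w$. Since $\bar\pp=-\pp$ and $\bar\qq=\qq$, differentiating $\UU K$ and integrating by parts gives
\begin{equation}\label{eq:bopp}
\begin{aligned}
\pp\boxtimes1&=\pp_w+x/2,&\qquad\qq\boxtimes1&=-\pp_x+w/2,\\
1\boxtimes\pp&=\pp_w-x/2,&1\boxtimes\qq&=-\pp_x-w/2
\end{aligned}
\end{equation}
on the Schwartz space, which is a core for every real linear combination of positions and momenta. With $\DD=a\pp_w-b\pp_x$ and $\ell=ax+bw$, it follows that
\[
f_j(\rr)\boxtimes g_j(\rr)=f_j(\rr\boxtimes1)\,\bar g_j(1\boxtimes\rr)=f_j\Bigl(\DD+\frac\ell2\Bigr)\bar g_j\Bigl(\DD-\frac\ell2\Bigr).
\]
Now $e^{-2\pi\imi z\DD}K(x,w)=K(x+bz,w-az)$, so $\DD$ generates translations along the lines on which $\ell$ is constant. On each such line our operator is the Fourier multiplier with symbol $t\mapsto f_j(t+\ell/2)\bar g_j(t-\ell/2)$. It is therefore the convolution with the inverse Fourier transform of this symbol. By \eqref{eq:phi}, that transform is $\varphi_j(\ell,\cdot)\in L^2(\R)$.
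\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
First let $f$ and $g$ be any families in $L^2\cap L^\infty$, and let $K$ be a Schwartz function. Composing the operators \eqref{eq:conv} for $\rr=\pp,\ \qq$, we find
\begin{multline}\label{eq:left}
\bigl(\LL(f)\boxtimes\LL(g)\bigr)K(x,w)=\int_{\R^2}\varphi_1(x,y)\varphi_3(w-y,v)K(x+v,w-y)\,dv\,dy\\
=\int_{\R^2}\mathcal L_\varphi(x,y,w-y,v)\,K(x+v,w-y)\,dv\,dy.
\end{multline}
Composing them for $\rr=\qq,\ \pp+\qq,\ \pp$, and putting $v=s+z$ and $y=t+z$, we find
\begin{multline}\label{eq:right}
\bigl(\RR(f)\boxtimes\RR(g)\bigr)K(x,w)\\
=\int_{\R^3}\varphi_4(w,s)\varphi_2(x+s+w,z)\varphi_0(x+s+z,t)K(x+s+z,w-z-t)\,dt\,dz\,ds\\
=\int_{\R^2}\mathcal R_\varphi(x,y,w-y,v)\,K(x+v,w-y)\,dv\,dy.
\end{multline}
If $f$ and $g$ are of the Faddeev type, the two operators are equal, and hence so are their kernels $\mathcal L_\varphi$ and $\mathcal R_\varphi$. This is relation \eqref{eq:beta}. It remains to check convergence.

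(i) For families in $L^2\cap L^\infty$, the map $x\mapsto f_j(\cdot+x/2)\bar g_j(\cdot-x/2)$ is bounded and continuous with values in $L^1\cap L^2$. Hence $\varphi_j$ is bounded and continuous, and so is $x\mapsto\varphi_j(x,\cdot)\in L^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\int_\R|J_\varphi|\,dz\le\|\varphi_4(u+y,\cdot)\|_2\,\|\varphi_2\|_\infty\,\|\varphi_0(x+v,\cdot)\|_2.
\end{equation}
This justifies the use of Fubini's theorem in \eqref{eq:right}. Together with dominated convergence, it also shows that $\mathcal R_\varphi$, like $\mathcal L_\varphi$, is bounded and continuous. So equal kernels agree at every point.

(ii) By \eqref{eq:weak}, the kernels of $\LL(f^{(n)})\otimes\overline{\LL(g^{(n)})}$ and $\RR(f^{(n)})\otimes\overline{\RR(g^{(n)})}$ have a common limit on every product of four Schwartz functions of one variable. It is standard that they then have a common limit in $\mathcal S'(\R^4)$: their Hermite coefficients have common limits and, by the Banach--Steinhaus theorem, a polynomial bound independent of $n$. Conjugation by $\UU$ acts continuously on tempered kernels. The claim now follows from \eqref{eq:left} and \eqref{eq:right} applied to $f^{(n)}$ and $g^{(n)}$.

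(iii) The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\|\varphi_j\|_\infty\le\|f_j\|_2\|g_j\|_2=\|\varphi_j\|_{L^2(\R^2)}.
\]
Thus $\varphi_j^{(n)}\to\varphi_j$ uniformly and in $L^2(\R^2)$. By \eqref{eq:cs} and trilinearity, the integral $\mathcal R_\varphi$ converges absolutely almost everywhere, and $\mathcal R_{\varphi^{(n)}}\to\mathcal R_\varphi$ in $L^1_{\mathrm{loc}}(\R^4)$. Since $\mathcal L_{\varphi^{(n)}}\to\mathcal L_\varphi$ uniformly, the claim follows from (ii).
\end{proof}

\begin{remark}
Formulas \eqref{eq:left} and \eqref{eq:right} do not use \eqref{eq:fad}, so they also give a converse. Let $f$ and $g$ be families in $L^2\cap L^\infty$ with $\LL(f)\ne0$ and $\LL(g)\ne0$. A nonzero tensor product determines its factors up to reciprocal scalars. Hence $\varphi$ is of the beta pentagon type if and only if $\RR(f)=\lambda\LL(f)$ and $\RR(g)=\bar\lambda^{-1}\LL(g)$ for some $\lambda\ne0$.
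\end{remark}

\begin{example}
Faddeev's quantum dilogarithm $\Phi_\hbar$, $\hbar>0$, has modulus one on $\R$ and satisfies \eqref{eq:fad}, see \cite{FKV}. The three examples which follow Theorem~2 in \cite{K} take $f_j=\Phi_\hbar$, with $g_j(s)$ equal to $\Phi_\hbar(s)$, $\Phi_\hbar(-s)$ or $1$. Here \eqref{eq:phi} is the partial Fourier transform of a bounded function, and part (ii) applies. The common limit is the distribution $\varphi_1\otimes\varphi_3$. The choice of cut-off is immaterial: any uniformly bounded, square integrable approximations converging almost everywhere give the strong convergence used in Remark~\ref{rem:weak}.
\end{example}

\end{document}
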